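\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PS}{\mathbf{\Psi}}
\newcommand{\PH}{\mathbf{\Phi}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

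\title{Equivalence of Classical and Quantum Dilogarithm Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a finite sequence of signed vectors in a half-space of a symplectic lattice we attach a sum of Rogers dilogarithms, a product of quantum dilogarithms, and a product of Faddeev's quantum dilogarithms. We prove that the three corresponding identities are equivalent. Thus the semiclassical limit of Kashaev and Nakanishi is rigorous and reversible, and it needs no cluster algebra. For a mutation sequence of a skew-symmetrizable cluster algebra, the identities hold if and only if the sequence is a period. The proof quantizes every relation among elementary birational symplectic maps of a torus. We also show that some of the identities do not follow from the pentagon relation, whatever auxiliary variables are used.
\end{abstract}

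\section{Introduction}

\subsection{Dilogarithm identities from cluster algebras}

The {\em Rogers dilogarithm} $L(x)$, the {\em quantum dilogarithm} $\PS_q(x)$, and {\em Faddeev's quantum dilogarithm} $\PH_b(x)$ each satisfy a pentagon relation. For $\PS_q(x)$ it reads
\begin{gather}\label{eq:pent}
\PS_q(U)\PS_q(V)=\PS_q(V)\PS_q(q^{-1}UV)\PS_q(U),\qquad UV=q^2VU,
\end{gather}
and it degenerates to the five-term relation for $L(x)$ as $q\to1$ \cite{FK94}.

These relations belong to the cluster algebra of type $A_2$. More generally, a period of a cluster algebra yields an identity for $L(x)$ \cite{Nak11}, one for $\PS_q(x)$ \cite{Keller11}, and, up to a phase, one for $\PH_b(x)$ \cite{FG09b}. For skew-symmetric exchange matrices, Kashaev and Nakanishi \cite{KN11} gave several forms of the quantum identities and derived the classical identity from them by the saddle point method. They point out that this derivation is not a proof.

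Later work extended the identities for $L(x)$ and $\PS_q(x)$ to skew-symmetrizable matrices and to loops in cluster scattering diagrams \cite{GNR17,Nak24,NakBook}. Kim \cite{Kim21} showed that the Fock--Goncharov phases are trivial for the periods of rank at most two. Suen and Yau \cite{SY26} recently obtained WKB asymptotics for the operator of one mutation. In the identities of these works, both the classical and the quantum versions are consequences of an underlying cluster structure. Here we ask whether they imply {\em each other}, with no such structure assumed.

\subsection{Identities for arbitrary words}

Let $\Lambda$ be a lattice with a nondegenerate skew-symmetric form $\omega\colon\Lambda\times\Lambda\to\mathbb{Q}$. For $\alpha\in\Lambda\setminus\{0\}$, let $\delta(\alpha)$ be the positive rational number such that
\begin{gather*}
\ell_\alpha:=\delta(\alpha)\,\omega(\alpha,\cdot\,)
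\end{gather*}
maps $\Lambda$ onto $\Z$. A {\em word} is a finite sequence $\bw=((\alpha_1,\ve_1),\dots,(\alpha_N,\ve_N))$ with $\alpha_t\in\Lambda\setminus\{0\}$ and $\ve_t=\pm1$. It is {\em positive} if all $\alpha_t$ lie in one open half-space. Put
\begin{gather*}
\delta_t=\delta(\alpha_t),\qquad q_t=q^{1/\delta_t},\qquad b_t=b/\sqrt{\delta_t}.
\end{gather*}
If $\omega$ is unimodular and the $\alpha_t$ are primitive, as in \cite{KN11} after the principal extension, then all $\delta_t$ are $1$. A word defines a birational map $\mu_\bw$ and rational functions $y[1],\dots,y[N]$ (Section~\ref{sec:words}). The quantum variables $Y^\beta$ and the operators $D(\beta)$ are introduced in Sections~\ref{sec:torus} and~\ref{sec:rep}.

\begin{Theorem}\label{thm:main}
For any positive word $\bw$, the following conditions are equivalent.
\begin{itemize}
\item[$(a)$] $\mu_\bw=\id$.
\item[$(b)$] For all positive values of the initial variables,
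\[
\sum_{t=1}^N\ve_t\delta_t\,L\left(\frac{y[t]}{1+y[t]}\right)=0.
\]
\item[$(c)$] $\PS_{q_1}(Y^{\alpha_1})^{\ve_1}\cdots\PS_{q_N}(Y^{\alpha_N})^{\ve_N}=1$.
\item[$(d)$] For every $b$ with $\re b>0$, the bounded operator
\begin{gather}\label{eq:U}
U_b:=\PH_{b_1}\big(\sqrt{\delta_1}D(\alpha_1)\big)^{\ve_1}\cdots\PH_{b_N}\big(\sqrt{\delta_N}D(\alpha_N)\big)^{\ve_N}
\end{gather}
is the identity.
\item[$(e)$] $U_b$ is a scalar for a sequence of positive numbers $b$ tending to $0$.
\end{itemize}
If $\bw$ is the word of a mutation sequence of a skew-symmetrizable cluster algebra, these conditions hold if and only if the sequence is a period.
\end{Theorem}

Three further results accompany the theorem.

1) {\em Quantization of relations} (Theorem~\ref{thm:quant}). In any dimension, the group generated by the elementary birational symplectic maps of a torus lifts canonically to the quantum torus. This is the core of the paper.

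2) {\em Semiclassical limit} (Theorem~\ref{thm:semi}). For every word, periodic or not, the sum in $(b)$ is the leading phase of $U_b$ on coherent states. This replaces the saddle point computation of \cite{KN11} by a limit of operators. Words that are not positive are treated in Corollary~\ref{cor:signs}.

3) {\em Failure of reduction to the pentagon relation} (Theorem~\ref{thm:irred}). One might hope to explain the equivalence by deriving every identity from \eqref{eq:pent}. This is impossible, even with arbitrary auxiliary variables.

We add some comments on related work and on the scope.

First, for periods, the implication $(a)\Rightarrow(c)$ goes back to \cite{FG09b,Keller11} and rests on the theory of quantum cluster algebras \cite{BZ05}. That theory does not apply to a general word. We follow instead the divisors that are contracted and extracted along the word. This is suggested by the description of mutations as elementary transformations by Gross, Hacking, and Keel \cite{GHK15}.

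Second, Kontsevich \cite[Conjecture~8]{Kon09} conjectured that birational symplectic maps of a torus lift to outer automorphisms of the quantum skew field. Theorem~\ref{thm:quant} gives a lift, by actual automorphisms, on the subgroup generated by monomial and elementary maps. For tame automorphisms of the Weyl algebra the analogous result is in \cite{BKK05}. In dimension two and without coefficients, a lift can be read off from the presentation conjectured by Usnich \cite{Usnich06} and proved by Blanc \cite{Blanc13}. We prove nothing outside this subgroup, and nothing about infinite products.

Third, the weights $\delta(\alpha)$ are the normalization factors of \cite{NakBook}. Some normalization is necessary, because $\PS_{q^{1/2}}(x)$ and $\PS_q(x)^2$ are different but have the same leading asymptotics.

The proof of Theorem~\ref{thm:main} is arranged as follows:
\begin{gather*}
(b)\ \overset{\text{\S2}}{\Longleftrightarrow}\ (a)\ \overset{\text{\S3}}{\Longleftrightarrow}\ (c)\ \overset{\text{\S4}}{\Longrightarrow}\ (d)\ \Longrightarrow\ (e)\ \overset{\text{\S5}}{\Longrightarrow}\ (a).
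\end{gather*}
Section~\ref{sec:classical} also treats mutation sequences. Section~\ref{sec:pentagon} is devoted to the pentagon relation.

\section{Classical dilogarithm identities}\label{sec:classical}

This section shows that the Rogers dilogarithm identity of a word is equivalent to the triviality of its birational map.

\subsection{Euler and Rogers dilogarithms}

Let $\Li(x)=-\int_0^x\log(1-u)\,du/u$ be the Euler dilogarithm. For $x>0$, put
\begin{gather}\label{eq:Lt}
\tilde L(x):=L\left(\frac{x}{1+x}\right)=-\Li(-x)-\frac12\log x\log(1+x).
\end{gather}
Then $\tilde L(x)\to0$ as $x\to0$, and
\begin{gather}\label{eq:dL}
\tilde L(x)+\tilde L(x^{-1})=\frac{\pi^2}{6},\qquad 2\,d\tilde L(e^\xi)=\eta\,d\xi-\xi\,d\eta,\quad \eta=\log(1+e^\xi).
\end{gather}

\subsection{Words and their $y$-variables}\label{sec:words}

Let $K$ be the fraction field of $\C[\Lambda]$, whose monomials we write as $y^\beta$. Define automorphisms of $K$ by
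\begin{gather*}
\mu_\alpha(y^\beta)=y^\beta(1+y^\alpha)^{\ell_\alpha(\beta)},\qquad \mu_\bw=\mu_{\alpha_1}^{\ve_1}\cdots\mu_{\alpha_N}^{\ve_N},
\end{gather*}
and put $y[t]=\mu_{\alpha_1}^{\ve_1}\cdots\mu_{\alpha_{t-1}}^{\ve_{t-1}}(y^{\alpha_t})$.

We identify the positive real points of the torus with $X=\mathrm{Hom}(\Lambda,\R)$ by $y^\beta=e^{z(\beta)}$. The map $\beta\mapsto\beta^\sharp=\omega(\beta,\cdot\,)$ identifies $\Lambda_\R$ with $X$. We transport $\omega$ to $X$, so that $\omega(z,\alpha^\sharp)=z(\alpha)$. Then $\mu_{\alpha_t}^{\ve_t}$ is the pullback by the diffeomorphism
\begin{gather*}
\varphi_t(z)=z+\ve_t\delta_t\log\big(1+e^{z(\alpha_t)}\big)\,\alpha_t^\sharp .
\end{gather*}
Put $z_0=z$, $z_t=\varphi_t(z_{t-1})$, and $\varphi(z)=z_N$. Then $\mu_\bw$ is the pullback by $\varphi$, and $y[t]=e^{z_{t-1}(\alpha_t)}$. The sum in Theorem~\ref{thm:main}$(b)$ is
\begin{gather*}
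R(z)=\sum_{t=1}^N\ve_t\delta_t\tilde L(y[t]).
\end{gather*}

\subsection{Classical dilogarithm identities}

\begin{Theorem}[Classical dilogarithm identities]\label{thm:classical}
For a positive word, the conditions $\mu_\bw=\id$, $R=0$, and $R=\mathrm{const}$ are equivalent.
\end{Theorem}

\begin{proof}
Let $\Theta=\omega(z,dz)$. With $\xi=z(\alpha_t)$ and $\eta=\log(1+e^\xi)$, we have $\varphi_t^*\Theta=\Theta+\ve_t\delta_t(\xi\,d\eta-\eta\,d\xi)$. Hence \eqref{eq:dL} gives
\begin{gather}\label{eq:action}
\varphi^*\Theta=\Theta-2\,dR.
\end{gather}
By positivity, the open cone $X_-=\{z\mid z(\alpha_t)<0\text{ for all }t\}$ is not empty. For $z\in X_-$ and $\tau\to\infty$, induction on $t$ shows that $(\tau z)_t-\tau z\to0$ and that $y[t]\to0$ at the point $\tau z$. So $R(\tau z)\to0$, and $R$ is constant only if it is zero. If $\varphi=\id$, then $R$ is constant by \eqref{eq:action}.

Conversely, suppose that $R$ is constant. Then $\varphi$ preserves $\Theta$. It therefore preserves the Euler vector field, which is the unique field $E$ with $\iota_Ed\Theta=2\Theta$. So $\varphi$ commutes with positive dilations. For $z\in X_-$ we get $\tau(\varphi(z)-z)=\varphi(\tau z)-\tau z\to0$, that is, $\varphi(z)=z$. Since $X_-$ is Zariski dense in the torus, $\mu_\bw=\id$.
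\end{proof}

Formula \eqref{eq:action} is a form of the action integral of \cite{GNR17}, where it is used to pass from periods to identities.

\subsection{Mutation sequences}\label{sec:mutation}

Let $B=(b_{ij})_{i,j\in I}$ be an integer matrix, and let $d_i$ be positive integers with $b_{ij}/d_i=-b_{ji}/d_j$. Let $\Lambda$ have the basis $e_i,f_i$ $(i\in I)$, with
\begin{gather}\label{eq:pairing}
\omega(e_i,e_j)=-\frac{b_{ij}}{d_i},\qquad \omega(e_i,f_i)=\frac1{d_i},\qquad \omega(e_i,f_j)=0\ \ (i\ne j),\qquad \omega(f_i,f_j)=0.
\end{gather}
We use the conventions of \cite{FZ07,KN11}. A sequence $(k_1,\dots,k_N)$ in $I$ produces $y$-seeds $(B(t),y(t))$, starting from $B(1)=B$ and $y_i(1)=y^{e_i}$. It is a {\em period} if the last seed equals the first one up to a permutation of $I$.

Let $c_i(t)$ and $F_i(t)$ be the $c$-vectors and the $F$-polynomials. The $c$-vectors are sign-coherent \cite{GHKK18}. Let $\ve_t$ be the sign of $c_{k_t}(t)$, and put $\alpha_t=\ve_tc_{k_t}(t)$. This positive word is the {\em word of the mutation sequence}.

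Write $k=k_t$, $\ve=\ve_t$, and $[a]_+=\max(a,0)$. Starting from $c_i(1)=e_i$ and $f_i(1)=f_i$, the $c$-vectors and the $g$-vectors $f_i(t)$ satisfy, for $i\neq k$,
\begin{alignat}{2}
c_k(t+1)&=-c_k(t),& c_i(t+1)&=c_i(t)+[\ve b_{ki}(t)]_+c_k(t),\label{eq:crec}\\
f_k(t+1)&=-f_k(t)+\sum_j[-\ve b_{jk}(t)]_+f_j(t),\qquad& f_i(t+1)&=f_i(t).\nonumber
\end{alignat}
By induction, the vectors $c_i(t),f_i(t)$ form a basis of $\Lambda$ that satisfies \eqref{eq:pairing} with $B(t)$ in place of $B$. Thus $\delta_t=d_{k_t}$. Moreover, $\mu_{\alpha_t}^{\ve_t}$ multiplies $y^{c_i(t+1)}$ by $(1+y^{\alpha_t})^{-b_{ki}(t)}$, multiplies $y^{-f_k(t+1)}$ by $1+y^{\alpha_t}$, and fixes $y^{f_i(t+1)}$ for $i\ne k$. Comparing with the recursions in \cite{FZ07}, we see that $g_t=\mu_{\alpha_1}^{\ve_1}\cdots\mu_{\alpha_{t-1}}^{\ve_{t-1}}$ satisfies
\begin{gather}\label{eq:sep}
g_t\big(y^{c_i(t)}\big)=y_i(t)=y^{c_i(t)}\prod_jF_j(t)^{b_{ji}(t)},\qquad g_t\big(y^{-f_i(t)}\big)=y^{-f_i(t)}F_i(t).
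\end{gather}
This is the Fock--Goncharov decomposition \cite{FG09a}. In particular, $y[t]=y_{k_t}(t)^{\ve_t}$.

\begin{Proposition}\label{prop:period}
A mutation sequence is a period if and only if its word satisfies $\mu_\bw=\id$.
\end{Proposition}

\begin{proof}
By \eqref{eq:sep}, $\mu_\bw=\id$ if and only if all $F_i(N+1)$ equal $1$. We use synchronicity \cite{Nak21}: the sequence is a period if and only if the cluster variables with principal coefficients return up to a permutation. So for a period all $F_i(N+1)$ equal $1$.

Conversely, suppose that they all equal $1$. Then the final cluster variables are Laurent monomials in the initial ones, with a unimodular exponent matrix $M$. No exchange binomial is a unit. Hence the Laurent phenomenon at the seeds adjacent to the initial seed forces $M$ to have nonnegative entries. The same argument at the final seed applies to $M^{-1}$. So $M$ is a permutation matrix.
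\end{proof}

\subsection{Example of type $A_2$}

Let $b_{21}=-b_{12}=1$ and $d_1=d_2=1$. The period $(1,2,1,2,1)$ has the word
\begin{gather*}
(e_1,1),\quad(e_2,1),\quad(e_1,-1),\quad(e_1+e_2,-1),\quad(e_2,-1).
\end{gather*}
With $y_i=y^{e_i}$, the variables $y[1],\dots,y[5]$ are
\begin{gather*}
y_1,\qquad y_2(1+y_1),\qquad\frac{y_1}{1+y_2+y_1y_2},\qquad\frac{y_1y_2}{1+y_2},\qquad y_2.
\end{gather*}
Conditions $(b)$, $(c)$, $(d)$ of Theorem~\ref{thm:main} are the three pentagon relations. In a mutation sequence each letter is one of $|I|$ possibilities determined by the earlier letters. A general word has no such constraint.

\section{Quantum dilogarithm identities for $\PS_q(x)$}\label{sec:psi}

In this section we lift all relations among elementary birational maps to the quantum torus. The identities for $\PS_q(x)$ follow.

\subsection{Quantum torus}\label{sec:torus}

Let $h$ be a formal variable, and put $q^r=e^{rh}$ for $r\in\mathbb{Q}$. The {\em quantum torus} $\mathbb{T}$ is the $\C[[h]]$-algebra with basis $Y^\beta$ $(\beta\in\Lambda)$ and product
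\begin{gather}\label{eq:torus}
Y^\alpha Y^\beta=q^{\omega(\alpha,\beta)}Y^{\alpha+\beta}.
\end{gather}
It is a Noetherian domain. Let $\mathbb{F}$ be its skew field of fractions.

Fix a basis of $\Lambda$, let $\omega_{ij}$ be the matrix of $\omega$, and let $\partial_i$ be the derivation of $K$ with $\partial_iy^\beta=\beta_iy^\beta$. Let $\cK$ be $K[[h]]$ with the Moyal product, which is obtained by applying $\exp(h\sum\omega_{ij}\partial_i\otimes\partial_j)$ and then multiplying. We embed $\mathbb{T}$ in $\cK$ by $Y^\beta\mapsto y^\beta$, and we write $\bar a\in K$ for the constant term of $a\in\cK$. The element $a$ is invertible if and only if $\bar a\neq0$. Hence $\mathbb{F}\subset\cK[h^{-1}]$, and $\mathbb{F}\cap\cK$ is $h$-adically dense in $\cK$.

\subsection{Elementary automorphisms}

For $\alpha\neq0$ and $f\in\C(x)^\times$, put $q_\alpha=q^{1/\delta(\alpha)}$. With $k=\ell_\alpha(\beta)$, define
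\begin{gather}\label{eq:elem}
\hat\mu_{\alpha,f}(Y^\beta)=
\begin{cases}
Y^\beta\prod_{j=1}^{k}f(q_\alpha^{2j-1}Y^\alpha),&k\ge0,\\[2pt]
Y^\beta\prod_{j=1}^{-k}f(q_\alpha^{1-2j}Y^\alpha)^{-1},&k<0.
\end{cases}
\end{gather}
Since $Y^\alpha Y^\beta=q_\alpha^{2k}Y^\beta Y^\alpha$, this is a homomorphism $\mathbb{T}\to\mathbb{F}\cap\cK$. Modulo $h$ it is the injective map $y^\beta\mapsto y^\beta f(y^\alpha)^k$. So it preserves the $h$-adic order, and it extends to $\mathbb{F}$ and by continuity to $\cK$. Evaluating on the $Y^\beta$, we find
\begin{gather}\label{eq:rules}
\hat\mu_{\alpha,f}\hat\mu_{\alpha,f'}=\hat\mu_{\alpha,ff'},\qquad
\hat\mu_{r\alpha,f(x)}=\hat\mu_{\alpha,f(x^r)}\ \ (r\in\Z_{>0}),\qquad
\hat\mu_{-\alpha,f(x)}=\hat\mu_{\alpha,1/f(1/x)}.
\end{gather}
In particular, $\hat\mu_{\alpha,f}$ is an automorphism. It commutes with $\hat\mu_{\alpha',f'}$ if $\omega(\alpha,\alpha')=0$.

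A {\em monomial automorphism} is a map $Y^\beta\mapsto\chi(\beta)Y^{\sigma\beta}$, where $\chi\colon\Lambda\to\C^\times$ is a character and $\sigma$ is an automorphism of $(\Lambda,\omega)$. It acts on $K[[h]]$ coefficientwise. Since $\delta(\sigma\alpha)=\delta(\alpha)$, it conjugates $\hat\mu_{\alpha,f(x)}$ to $\hat\mu_{\sigma\alpha,f(\chi(\alpha)x)}$. The map $\hat\mu_{\alpha,f}$ is monomial if $f$ is a monomial.

Let $\hat G$ be the group generated by all $\hat\mu_{\alpha,f}$ and all monomial automorphisms. Each $g\in\hat G$ has a classical limit $\bar g\in\mathrm{Aut}(K)$. Let $G$ be the group of these limits.

\begin{Theorem}[Quantization of relations]\label{thm:quant}
The classical limit $\hat G\to G$ is an isomorphism.
\end{Theorem}

We prove this in the next two subsections. For a primitive vector $n$ and $c\in\C^\times$, put $\vartheta_{n,c}=\hat\mu_{n,1+cx}$. By \eqref{eq:rules}, these maps and the monomial automorphisms generate $\hat G$, and
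\begin{gather}\label{eq:flip}
\vartheta_{-n,1/c}=\hat\mu_{n,cx}\,\vartheta_{n,c}^{-1}.
\end{gather}

\subsection{Local algebras}

\begin{Definition}
A {\em quantization} of a local $\C$-algebra $O\subset K$ is a closed $\C[[h]]$-subalgebra $\cA\subset\cK$ such that $\cA\cap h\cK=h\cA$ and the constant terms of $\cA$ form $O$.
\end{Definition}

By completeness, $a\in\cA$ is a unit of $\cA$ if and only if $\bar a$ is a unit of $O$. For $g\in\hat G$, the algebra $g\cA$ is a quantization of $\bar gO$.

\begin{Lemma}\label{lem:compare}
Let $\cA$ and $\cA'$ be quantizations of $O$. Suppose that $\cA\cap\cA'$ contains elements whose constant terms generate a $\C$-algebra of which $O$ is a localization. Then $\cA=\cA'$.
\end{Lemma}

\begin{proof}
The intersection is closed under inverting those elements whose constant terms are units of $O$. So it maps onto $O$. Given $a\in\cA$, subtract an element of the intersection with the same constant term, divide by $h$, and repeat. This shows that $a\in\cA'$. The other inclusion is symmetric.
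\end{proof}

Let $P$ be a prime divisor of the torus $\operatorname{Spec}\C[\Lambda]$, with local ring $O_P$. This ring is stable under the $\partial_i$, so $\cO_P=O_P[[h]]$ is a quantization of it. For primitive $n$, the divisor $P_{n,c}=\{1+cy^n=0\}$ is prime, and $P_{n,c}=P_{-n,1/c}$.

Let $\mathfrak{F}$ be the family consisting of all $\cO_P$ and all
\begin{gather*}
\cA_{n,c}^j=\vartheta_{n,c}^{-j}\,\cO_{P_{n,c}},\qquad j\ge1.
\end{gather*}
The second kind quantizes the exceptional divisors of iterated blow-ups along the toric boundary. The monomial map $\hat\mu_{n,cx}$ preserves $\cO_{P_{n,c}}$. So by \eqref{eq:flip}, $\vartheta_{n,c}^{j}\cO_{P_{n,c}}=\cA^j_{-n,1/c}$ also belongs to $\mathfrak{F}$.

\begin{Proposition}\label{prop:family}
The group $\hat G$ preserves $\mathfrak{F}$.
\end{Proposition}

\begin{proof}
Monomial automorphisms permute $\mathfrak{F}$. So let $\rho=\vartheta_{m,c'}^{\pm1}$ and $\cA\in\mathfrak{F}$. If $\cA$ is the image of $\cO_{P_{m,c'}}$ under a power of $\vartheta_{m,c'}$, then $\rho\cA\in\mathfrak{F}$ by the preceding remark. Three cases remain.

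{\em Case 1: $\cA=\cO_P$ with $P\ne P_{m,c'}$.} The map $\bar\rho$ is an automorphism of $\C[\Lambda][(1+c'y^m)^{-1}]$. Hence $\bar\rho O_P=O_{P'}$ for a prime divisor $P'\ne P_{m,c'}$. Both $\rho\cO_P$ and $\cO_{P'}$ contain all $\rho(Y^\beta)$. They are equal by Lemma~\ref{lem:compare}.

{\em Case 2: $\cA=\cA^j_{n,c}$ with $\omega(n,m)=0$ and $P_{n,c}\ne P_{m,c'}$.} Here $\bar\rho$ fixes $1+cy^n$, so $\rho$ preserves $\cO_{P_{n,c}}$ by Case~1. It commutes with $\vartheta_{n,c}$, so $\rho\cA=\cA$.

{\em Case 3: $\cA=\cA^j_{n,c}$ with $\omega(n,m)\ne0$.} Write $\ell=\ell_n$. By \eqref{eq:flip} we may replace $(m,c')$ by $(-m,1/c')$, so we may assume that $\ell(m)>0$. We claim that then $\rho\cA=\cA$.

Choose $a\in\Lambda$ with $\ell(a)=1$, taking $a=m$ if $\ell(m)=1$. Put
\begin{gather*}
\Lambda_0=\ker\ell,\qquad s=1+cq_nY^n,\qquad u=\vartheta_{n,c}^{-j}(Y^a)=Y^as^{-j}.
\end{gather*}
The algebra $\cA$ contains $u^{\pm1}$ and the $Y^\gamma$ with $\gamma\in\Lambda_0$. It quantizes the discrete valuation ring $O$ obtained by localizing $S=\C[\Lambda_0][\bar u^{\pm1}]$ at the prime ideal $(\bar s)$.

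Since $Y^a=us^j$ and $\ell(m)>0$, the element $Y^m$ lies in the left ideal $\cA s^j$. The set $1+\cA s^j$ is a subgroup of $\cA^\times$. Thus \eqref{eq:elem} gives
\begin{gather}\label{eq:close}
\rho(Y^\beta)\in Y^\beta(1+\cA s^j),\qquad\beta\in\Lambda.
\end{gather}
In particular, $\rho(s)=s+xs^j$ with $x\in\cA$. Every term in the expansion of $(s+xs^j)^j$ ends with at least $j$ factors $s$. Therefore
\begin{gather*}
\rho(s)^j=vs^j,\qquad v\in\cA,\qquad\bar v=\big(\bar\rho(\bar s)/\bar s\big)^j.
\end{gather*}
Now $\bar\rho(\bar s)=\bar s+cy^n\big((1+c'y^m)^e-1\big)$ with $e=\pm\ell_m(n)$, and $y^m$ has order $j\ell(m)$ in $O$. Hence, modulo $\bar s$,
\begin{gather*}
\bar v\equiv1\quad\text{if }j\ell(m)\ge2,\qquad\qquad\bar v\equiv1-ec'\bar u\quad\text{if }j=\ell(m)=1.
\end{gather*}
In both cases $v$ is a unit of $\cA$. Writing $\rho(Y^a)=Y^a(1+x's^j)$ with $x'\in\cA$, we obtain
\begin{gather*}
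\rho(u)=(u+Y^ax')v^{-1}\in\cA^\times.
\end{gather*}
By \eqref{eq:close}, also $\rho(Y^\gamma)\in\cA^\times$ for $\gamma\in\Lambda_0$.

Thus $\bar\rho$ maps $S$ into $O$. The induced map from $S$ to the residue field of $O$ sends $y^\gamma$ to $y^\gamma$, and it sends $\bar u$ to $\bar u$ or to $\bar u/(1-ec'\bar u)$. The residue of $\bar u$ is transcendental over the field generated by the residues of the $y^\gamma$. So the kernel of this map is exactly $(\bar s)$, and $\bar\rho O\subset O$. A discrete valuation ring is a maximal proper subring of its fraction field, so $\bar\rho O=O$. Lemma~\ref{lem:compare}, applied to the elements $\rho(Y^\gamma)$ and $\rho(u^{\pm1})$, gives $\rho\cA=\cA$.
\end{proof}

\subsection{Behavior at infinity}

Let $\lambda\colon\Lambda\to\R$ be an injective homomorphism. It orders the monomials and defines a valuation on $K$ by the lowest term. The valuation ring $O_\lambda$ and its maximal ideal $\mathfrak{m}_\lambda$ are stable under the $\partial_i$. So $J_\lambda=\mathfrak{m}_\lambda[[h]]$ is an ideal of the quantization $O_\lambda[[h]]$, and $1+J_\lambda$ is a group. It is normalized by every $Y^\beta$, because conjugation by $Y^\beta$ is the exponential of $h$ times a linear combination of the $\partial_i$.

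\begin{Lemma}\label{lem:infinity}
For every $g\in\hat G$ there is a monomial automorphism $\sigma$ such that $g(Y^\beta)\in\sigma(Y^\beta)(1+J_\lambda)$ for all $\beta$.
\end{Lemma}

\begin{proof}
Write $g$ as a product of generators and read it from left to right. Move each monomial factor to the right, and apply \eqref{eq:flip} whenever a vector has $\lambda(n)<0$. We obtain $g=\rho_1\cdots\rho_r\sigma$, where $\sigma$ is monomial and each $\rho_i$ is some $\vartheta_{n,c}^{\pm1}$ with $\lambda(n)>0$.

For such a factor $\rho$, formula \eqref{eq:elem} gives $\rho(Y^\beta)\in Y^\beta(1+J_\lambda)$. It remains to see that $\rho J_\lambda\subset J_\lambda$. Each element of $\mathfrak{m}_\lambda$ has the form $p/(1+p')$, where $p$ and $p'$ are Laurent polynomials supported in $\{\lambda>0\}$. Hence each element of $J_\lambda$ is a convergent sum $\sum h^kp_k(1+p'_k)^{-1}$ in $\cK$ with such polynomials. Since $\rho(p_k)$ and $\rho(p'_k)$ lie in $J_\lambda$, the claim follows.
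\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Suppose that $\bar g=\id$. By Proposition~\ref{prop:family}, $g\cO_P$ is a member of $\mathfrak{F}$ that quantizes $O_P$. It is not of the form $\cA^j_{n,c}$, since that algebra contains the monomial $Y^a=us^j$ as a nonunit. So $g\cO_P=\cO_P$ for every $P$, and
\begin{gather*}
g(Y^\beta)\in\bigcap_P\cO_P=\C[\Lambda][[h]].
\end{gather*}
Taking constant terms in Lemma~\ref{lem:infinity} shows that $\sigma=\id$. Hence the coefficients of $Y^{-\beta}g(Y^\beta)-1$ are Laurent polynomials supported in $\{\lambda>0\}$. The same holds with $-\lambda$ in place of $\lambda$, so they vanish. Thus $g=\id$.
\end{proof}

\subsection{Quantum dilogarithm identities in tropical and universal forms}

The quantum dilogarithm is the power series $\PS_q(x)$ determined by
\begin{gather}\label{eq:rec1}
\PS_q(0)=1,\qquad\PS_q(q^2x)=(1+qx)\PS_q(x).
\end{gather}
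Let $\bw$ be positive, and choose an injective $\lambda$ with $\lambda(\alpha_t)>0$ for all $t$. Consider the series $\sum c_\beta Y^\beta$ over $\C((h))$ that have finitely many terms in each half-space $\{\lambda\le r\}$. They form a skew field containing $\mathbb{F}$ and the element
\begin{gather*}
E_\bw=\PS_{q_1}(Y^{\alpha_1})^{\ve_1}\cdots\PS_{q_N}(Y^{\alpha_N})^{\ve_N}.
\end{gather*}

\begin{Theorem}[Quantum dilogarithm identities in tropical form]\label{thm:psi}
For a positive word, $E_\bw=1$ if and only if $\mu_\bw=\id$.
\end{Theorem}

\begin{proof}
By \eqref{eq:rec1}, conjugation by $\PS_{q_t}(Y^{\alpha_t})$ restricts to $\hat\mu_{\alpha_t,1+x}$ on $\mathbb{F}$. So conjugation by $E_\bw$ restricts to an element of $\hat G$ with classical limit $\mu_\bw$. By Theorem~\ref{thm:quant}, $\mu_\bw=\id$ if and only if $E_\bw$ commutes with all $Y^\beta$. Since $\omega$ is nondegenerate and $E_\bw$ has constant term $1$, this means that $E_\bw=1$.
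\end{proof}

\begin{Remark}
Let $Y[t]$ be the conjugate of $Y^{\alpha_t}$ by the product of the first $t-1$ factors of $E_\bw$. Then $E_\bw=\PS_{q_N}(Y[N])^{\ve_N}\cdots\PS_{q_1}(Y[1])^{\ve_1}$ by induction on $N$. This is Volkov's shuffle formula \cite[Section~3.5]{KN11}. So the identity in universal form is also equivalent to $\mu_\bw=\id$.
\end{Remark}

\section{Quantum dilogarithm identities for $\PH_b(x)$}\label{sec:phi}

We now pass from formal series to operators. For skew-symmetric periods, \cite{KN11} does this by writing $\PH_b$ as a ratio of two series $\PS$ and substituting unbounded operators into them. The argument of \cite{FG09b} uses universally Laurent polynomials, which a general word does not provide. We clear denominators by shifting the arguments of $\PH_b$, which is harmless when $b$ is small.

\subsection{Faddeev's quantum dilogarithm}

For $\re b>0$ and $|\im x|<\frac12\re(b+b^{-1})$, set
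\begin{gather}\label{eq:phi}
\PH_b(x)=\exp\left(-\frac14\int_{\R+\ii0}\frac{e^{-2\ii xs}}{\sinh(sb)\sinh(s/b)}\frac{ds}{s}\right).
\end{gather}
We use the following standard facts \cite{Faddeev95,AK14,GK20}. The last two references use the reciprocal function. We have $|\PH_b(x)|=1$ for real $b$ and $x$, and
\begin{gather}
\PH_b(x+\ii b)=\big(1+e^{\ii\pi b^2}e^{2\pi bx}\big)\PH_b(x),\label{eq:rec2}\\
\PH_b(x)\PH_b(-x)=\exp\Big(-\ii\pi x^2-\frac{\ii\pi}{12}(b^2+b^{-2})\Big),\label{eq:inv}\\
\log\PH_b\Big(\frac{\xi}{2\pi b}\Big)=\frac{\ii}{2\pi b^2}\Li(-e^\xi)+O(b^2),\qquad b\to0^+.\label{eq:asym}
\end{gather}
The last estimate is uniform for $\xi$ in compact subsets of $\R$.

Moving the contour in \eqref{eq:phi} slightly upwards shows that $\log\PH_b(x)$ is bounded for $\re x\le0$ in each closed substrip, and that it tends to $0$ as $x\to-\infty$. Together with \eqref{eq:inv}, this gives
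\begin{gather}\label{eq:growth}
|\PH_b(x)^{\pm1}|\le Ce^{2\pi\eta|\re x|},\qquad|\im x|\le\eta<\tfrac12\re(b+b^{-1}),
\end{gather}
where $C$ is locally bounded in $b$.

\subsection{Representation of quantum $y$-variables}\label{sec:rep}

Let $\cH$ be the irreducible Schr\"odinger representation of the Weyl relations
\begin{gather}\label{eq:weyl}
W(\alpha)W(\beta)=e^{-\ii\pi\omega(\alpha,\beta)}W(\alpha+\beta),\qquad W(\beta)=e^{2\pi\ii D(\beta)},\qquad\alpha,\beta\in\Lambda_\R.
\end{gather}
The operators $D(\beta)$ are self-adjoint, and
\begin{gather}\label{eq:shift}
W(\beta)^{-1}D(\alpha)W(\beta)=D(\alpha)+\omega(\beta,\alpha).
\end{gather}
For \eqref{eq:pairing} with all $d_i=1$, the $D(e_i)$ are the operators $\hat{\mathsf D}_i$ of \cite{KN11}, up to unitary equivalence. By \eqref{eq:growth} with $\eta=0$, the operator $U_b$ in \eqref{eq:U} is bounded and holomorphic in $b$ for $\re b>0$. It is unitary for $b>0$.

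For $b>0$, put $\hat Y^\beta=e^{2\pi bD(\beta)}$, and read $q^r$ as $e^{\ii\pi b^2r}$.

\subsection{Analytic vectors}

Fix a Euclidean norm on $\Lambda_\R$ and the dual norm on $X$. Let $\cH_r$ be the space of vectors $\psi$ for which $\beta\mapsto W(\beta)\psi$ extends holomorphically to the tube $\{\beta\in\Lambda_\C\mid|\im\beta|<r\}$. We keep the notation $W(\beta)\psi$ for the extension.

The relations \eqref{eq:weyl} persist by analytic continuation. So $W(\gamma)$ maps $\cH_{r+|\im\gamma|}$ into $\cH_r$. On $\cH_r$ with $r>b|\beta|$, we have $\hat Y^\beta=W(-\ii b\beta)$.

The Gaussian averages of $W(\gamma)\psi$ over $\gamma\in\Lambda_\R$ lie in every $\cH_r$. If $\psi$ is in the domain of $\hat Y^\beta$, they converge to $\psi$ in the graph norm as the variance tends to $0$. Hence $\bigcap_r\cH_r$ is a core for $\hat Y^\beta$.

\begin{Lemma}\label{lem:analytic}
Given $\alpha\neq0$ and $r,\kappa>0$, put $r'=r+\kappa|\alpha|$. Let $f$ be holomorphic on the strip $|\im x|<r|\alpha^\sharp|$, with $|f(x)|\le Ce^{\kappa|\re x|}$. Then $f(D(\alpha))$ maps $\cH_{r'}$ into $\cH_r$, and
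\begin{gather}\label{eq:Wf}
W(\beta)f(D(\alpha))\psi=f\big(D(\alpha)-\omega(\beta,\alpha)\big)W(\beta)\psi,\qquad\psi\in\cH_{r'},\quad|\im\beta|<r.
\end{gather}
\end{Lemma}

\begin{proof}
For real $\beta$ this is \eqref{eq:shift}. The right side is the operator
\begin{gather*}
f\big(D(\alpha)-\omega(\beta,\alpha)\big)/\cosh(\kappa D(\alpha))
\end{gather*}
applied to the vector $\frac12\sum_\pm W(\pm\ii\kappa\alpha/2\pi)W(\beta)\psi$. The operator is bounded, and both it and the vector are holomorphic in $\beta$ on the tube. So the right side of \eqref{eq:Wf} is the required extension.
\end{proof}

\begin{Definition}
An operator $A$ depending on small $b>0$ is {\em moderate} if for every $r$ there is an $r'$ such that $A\cH_{r'}\subset\cH_r$ for all sufficiently small $b$. Two moderate operators are identified if, for some $r$, they agree on $\cH_r$ for all sufficiently small $b$.
\end{Definition}

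Moderate operators form an algebra. It contains the $\hat Y^\beta$, and these satisfy \eqref{eq:torus}. For each fixed $k\in\Z$, it also contains
\begin{gather*}
\Phi_t[k]=\PH_{b_t}\big(\sqrt{\delta_t}D(\alpha_t)+\ii kb_t\big)
\end{gather*}
and its inverse. Indeed, given $r$, take $\eta=\sqrt{\delta_t}\,r|\alpha_t^\sharp|+1$. For small $b$ we have $|k|b_t\le1$ and $\eta<\frac12(b_t+b_t^{-1})$. So \eqref{eq:growth} allows us to apply Lemma~\ref{lem:analytic} with $\kappa=2\pi\eta\sqrt{\delta_t}$, which does not depend on $b$. By \eqref{eq:Wf} and \eqref{eq:rec2},
\begin{gather}\label{eq:oprel}
\Phi_t[k]\,\hat Y^\beta=\hat Y^\beta\,\Phi_t[k+\ell_{\alpha_t}(\beta)],\qquad\Phi_t[k+1]=\big(1+q_t^{2k+1}\hat Y^{\alpha_t}\big)\Phi_t[k].
\end{gather}
The series $\Psi_t[k]=\PS_{q_t}(q_t^{2k}Y^{\alpha_t})$ satisfy the same relations with $Y$ in place of $\hat Y$.

\subsection{Quantum dilogarithm identities in tropical form}

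\begin{Theorem}[Operator identities]\label{thm:phi}
If $\bw$ is positive and $E_\bw=1$, then $U_b=1$ for all $b$ with $\re b>0$.
\end{Theorem}

\begin{proof}
Let $l=\ell_{\alpha_t}(\gamma)$. If $\ve_t(l-k)\ge0$, then \eqref{eq:oprel} gives
\begin{gather}\label{eq:clear}
\Phi_t[0]^{\ve_t}\,\hat Y^\gamma\,\Phi_t[k]^{-\ve_t}=\hat Y^\gamma\prod_{j=\min(k,l)}^{\max(k,l)-1}\big(1+q_t^{2j+1}\hat Y^{\alpha_t}\big),
\end{gather}
and the same formula holds for $\Psi_t$ and $Y$. For finitely many $\gamma$, one integer $k$ satisfies all these inequalities.

Let $\beta$ run over $0$ and a basis of $\Lambda$. Apply \eqref{eq:clear} successively for $t=N,\dots,1$, starting from $Y^\beta$. We obtain integers $k_N,\dots,k_1$ independent of $\beta$, and Laurent polynomials $Q_\beta$, such that
\begin{alignat*}{2}
E_\bw Y^\beta V'&=Q_\beta(Y),\qquad&V'&=\Psi_N[k_N]^{-\ve_N}\cdots\Psi_1[k_1]^{-\ve_1},\\
U_b\hat Y^\beta V&=Q_\beta(\hat Y),&V&=\Phi_N[k_N]^{-\ve_N}\cdots\Phi_1[k_1]^{-\ve_1}.
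\end{alignat*}
The coefficients of $Q_\beta$ are finite sums of rational powers of $q$, so they can be specialized. Since $E_\bw=1$, the first line gives $Q_\beta=Y^\beta Q_0$. The second line then gives $U_b\hat Y^\beta V=\hat Y^\beta U_bV$. As $V$ has a moderate inverse, $U_b\hat Y^\beta=\hat Y^\beta U_b$ as moderate operators.

Fix a sufficiently small $b>0$. The last equality holds on a core for $\hat Y^\beta$. Thus $U_b\hat Y^\beta U_b^{-1}\subset\hat Y^\beta$, and equality holds because both operators are self-adjoint. So $U_b$ commutes with $W(\tau\beta)$ for all real $\tau$ and all basis vectors $\beta$. By irreducibility, $U_b$ is a scalar.

Choose $\gamma$ with $\gamma^\sharp\in X_-$. By \eqref{eq:shift}, conjugation by $W(\tau\gamma)^{-1}$ replaces each $D(\alpha_t)$ with $D(\alpha_t)+\tau\gamma^\sharp(\alpha_t)$. As $\tau\to\infty$, each unitary factor of the conjugated product tends strongly to $1$. Hence the scalar is $1$. Finally, $U_b$ is holomorphic in $b$, so $U_b=1$ on the whole half-plane.
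\end{proof}

\section{From quantum to classical dilogarithm identities}\label{sec:from}

In this section we compute the semiclassical limit of $U_b$ and complete the proof of Theorem~\ref{thm:main}. We follow wave packets along classical orbits, in the manner of Hepp \cite{Hepp74}. No contour has to be chosen, and no question of uniqueness of saddle points arises.

\subsection{Semiclassical limit}

Let $b>0$ and $\hbar=\pi b^2$. For $z=\beta^\sharp\in X$, put $W_b(z)=W(\beta/2\pi b)$. This operator shifts $\log\hat Y^\alpha$ by $z(\alpha)$. So $W_b(z)\psi$ is a state concentrated at the point $z$.

\begin{Theorem}[Semiclassical limit]\label{thm:semi}
For any word, positive or not, and any $z\in X$, we have the strong limit
\begin{gather}\label{eq:semi}
\lim_{b\to0^+}e^{\ii R(z)/2\hbar}\,W_b(z)^{-1}U_bW_b(\varphi(z))=M(z):=\prod_{t=1}^N\exp\left(-\ii\pi\ve_t\delta_t\frac{y[t]}{1+y[t]}D(\alpha_t)^2\right),
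\end{gather}
where $t$ increases from left to right.
\end{Theorem}

\begin{proof}
The operator $W_b(z)^{-1}U_bW_b(\varphi(z))$ is the ordered product of the unitary operators
\begin{gather*}
A_t=W_b(z_{t-1})^{-1}\,\Phi_t[0]^{\ve_t}\,W_b(z_t).
\end{gather*}
Put $H(\xi)=-\Li(-e^\xi)$, so that $H'(\xi)=\log(1+e^\xi)$. Fix $t$, and set $\xi=z_{t-1}(\alpha_t)$ and $\kappa=\ve_t\delta_tH'(\xi)$. Then $z_t=z_{t-1}+\kappa\alpha_t^\sharp$, and \eqref{eq:weyl} gives
\begin{gather*}
W_b(z_t)=e^{\ii\kappa\xi/4\hbar}\,W_b(z_{t-1})\,e^{\ii\kappa D(\alpha_t)/b}.
\end{gather*}
By \eqref{eq:shift}, we have $A_t=a(D(\alpha_t))$, where
\begin{gather*}
a(x)=e^{\ii\kappa\xi/4\hbar+\ii\kappa x/b}\,\PH_{b_t}\left(\frac{\xi+2\pi bx}{2\pi b_t}\right)^{\ve_t}.
\end{gather*}
For fixed real $x$, formula \eqref{eq:asym} and Taylor's formula give
\begin{gather*}
\log\PH_{b_t}\left(\frac{\xi+2\pi bx}{2\pi b_t}\right)=-\ii\delta_t\left(\frac{H(\xi)}{2\hbar}+\frac{H'(\xi)x}{b}+\pi H''(\xi)x^2\right)+O(b).
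\end{gather*}
The terms of order $1/b$ in $\log a(x)$ cancel. The terms of order $1/\hbar$ combine into $H(\xi)-\frac12\xi H'(\xi)=\tilde L(e^\xi)$, by \eqref{eq:Lt}. Therefore
\begin{gather*}
e^{\ii\ve_t\delta_t\tilde L(y[t])/2\hbar}\,a(x)\longrightarrow\exp\big(-\ii\pi\ve_t\delta_tH''(\xi)x^2\big),\qquad H''(\xi)=\frac{y[t]}{1+y[t]}.
\end{gather*}
All these functions have modulus $1$. By the spectral theorem and dominated convergence, the corresponding operators converge strongly, and so does their product.
\end{proof}

Thus the logarithmic term that turns the Euler dilogarithm into the Rogers dilogarithm is the phase in the Weyl relation.

\subsection{Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems~\ref{thm:classical}, \ref{thm:psi}, and~\ref{thm:phi} give $(b)\Leftrightarrow(a)\Leftrightarrow(c)\Rightarrow(d)$, and $(d)\Rightarrow(e)$ is trivial.

Assume $(e)$, and suppose that $\varphi(z)\ne z$ for some $z$. Along the given sequence, the operator on the left of \eqref{eq:semi} is a phase times $W_b(\varphi(z)-z)$. It tends weakly to $0$, because the matrix coefficients of $W(\beta)$ vanish at infinity. But $M(z)$ is unitary, a contradiction. So $(a)$ holds. The last assertion of the theorem is Proposition~\ref{prop:period}.
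\end{proof}

\begin{Remark}
Theorem~\ref{thm:semi} also gives $(d)\Rightarrow(b)$ directly, which is the passage studied in \cite{KN11}. If $U_b=1$ for small $b$, then $\varphi(z)=z$ as above, and $e^{\ii R(z)/2\hbar}$ converges to $M(z)$ as $\hbar\to0$. This forces $R(z)=0$. It also yields the next-order identity $M(z)=1$.
\end{Remark}

\subsection{Arbitrary signs}

Positivity is only a normalization. Put
\begin{gather*}
\tau_\alpha(\beta)=\beta+\ell_\alpha(\beta)\alpha,\qquad\mathsf{G}_\alpha=\exp\big(-\ii\pi\delta(\alpha)D(\alpha)^2\big).
\end{gather*}
Then $\tau_\alpha$ is an automorphism of $(\Lambda,\omega)$, and $\mathsf{G}_\alpha D(\beta)\mathsf{G}_\alpha^{-1}=D(\tau_\alpha\beta)$. Viewing $\tau_\alpha$ as a monomial map, we have $\mu_\alpha=\mu_{-\alpha}^{-1}\tau_\alpha$.

Let $\bw$ be any word, and fix an injective $\lambda$. Read $\bw$ from left to right. Whenever the current letter $(\alpha,\ve)$ has $\lambda(\alpha)<0$, replace it by $(-\alpha,-\ve)$, and apply $\tau_\alpha^\ve$ to all later vectors. The result is a positive word $\bw'$. Let $S$ be the set of positions of the replaced letters. Let $\sigma$ and $\mathsf{G}$ be the products of the corresponding $\tau_\alpha^\ve$ and $\mathsf{G}_\alpha^\ve$, with later factors placed on the left. The operator $\mathsf{G}$ implements $\sigma$ and does not depend on $b$.

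\begin{Corollary}\label{cor:signs}
For any word $\bw$, the following conditions are equivalent: $R$ is constant; $\mu_\bw$ is monomial; $U_b$ is a scalar multiple of $\mathsf{G}$ for a sequence $b\to0^+$. In this case $\mu_\bw=\sigma$, and for all $\re b>0$,
\begin{gather*}
R=\frac{\pi^2}{6}\sum_{t\in S}\ve_t\delta_t,\qquad U_b=\exp\bigg(-\frac{\ii\pi}{12}\sum_{t\in S}\ve_t\big(b_t^2+b_t^{-2}\big)\bigg)\,\mathsf{G}.
\end{gather*}
\end{Corollary}

\begin{proof}
By construction, $\mu_\bw=\mu_{\bw'}\sigma$. The variables of $\bw'$ are $y[t]^{-1}$ for $t\in S$, and $y[t]$ otherwise. By \eqref{eq:dL} and \eqref{eq:inv}, $R$ is the displayed constant plus the sum for $\bw'$, and $U_b$ is the displayed exponential times $U_b(\bw')\mathsf{G}$. Since $\mu_{\bw'}(y^\beta)\in y^\beta(1+\mathfrak{m}_\lambda)$, the map $\mu_{\bw'}$ is monomial only if it is the identity. Now apply Theorems~\ref{thm:classical} and~\ref{thm:main} to $\bw'$.
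\end{proof}

\begin{Remark}
The Gaussian factor cannot be dropped. For $B=(0)$, the period $(1,1)$, and the sign-sequence $(1,1)$, the operator in \cite[Theorem~4.6]{KN11} is $\PH_b(\hat{\mathsf D}_1)\PH_b(-\hat{\mathsf D}_1)$. By \eqref{eq:inv} it is not a scalar. So that statement needs a Gaussian correction for sign-sequences other than the tropical one.
\end{Remark}

\section{An identity beyond the pentagon relation}\label{sec:pentagon}

The exchange graph of a twice-punctured torus has loops that are not generated by squares and pentagons \cite[Remark~9.19]{FST08}. Kim and Yamazaki \cite{KY20} wrote down one of length $32$. This does not yet rule out a derivation of the identity from \eqref{eq:pent}, since a derivation may use variables that belong to no seed. In this section we rule it out.

\subsection{The pentagon group}

Let $\Lambda'$ be a lattice with an integral skew-symmetric form $\omega$, possibly degenerate. Let $\Gamma(\Lambda')$ be the group with generators $\psi(\alpha)$, $\alpha\in\Lambda'\setminus\{0\}$, and relations
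\begin{alignat*}{2}
\psi(\alpha)\psi(\beta)&=\psi(\beta)\psi(\alpha)&&\text{if }\omega(\alpha,\beta)=0,\\
\psi(\alpha)\psi(\beta)&=\psi(\beta)\psi(\alpha+\beta)\psi(\alpha)\qquad&&\text{if }\omega(\alpha,\beta)=1.
\end{alignat*}
An identity among the $\PS_q(Y^\alpha)$ that follows from commutativity and finitely many uses of \eqref{eq:pent} is a relation in some $\Gamma(\Lambda')$.

\begin{Theorem}\label{thm:irred}
Let $B=(b_{ij})_{i,j\in I}$, $|I|=6$, be the exchange matrix of a triangulated torus with two punctures. Equip $\Z^I$ with the form $\omega(e_i,e_j)=-b_{ij}$. There is a period of $B$ whose word satisfies
\begin{gather*}
\psi(\alpha_1)^{\ve_1}\cdots\psi(\alpha_N)^{\ve_N}\ne1\quad\text{in }\Gamma(\Lambda')
\end{gather*}
for every lattice $\Lambda'$ that contains $\Z^I$ and extends its form.
\end{Theorem}

The theorem does not address derivations that mix several powers of $q$, as in \cite{KY20}, or infinite derivations, as in \cite{Nak24}.

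\subsection{Winding number}

By \cite{FST08,FT18}, the exchange graph $\mathbb{E}(B)$ is the flip graph of tagged triangulations, and cluster variables correspond to tagged arcs. We recall the signature of \cite[Section~9]{FST08}. At a puncture it is $1$ if all ends are plain, and $-1$ if all are notched. Otherwise it is $0$. In that case exactly two arcs end there, and the other four are loops at the other puncture. So the pair of signatures lies in $\{-1,0,1\}^2\setminus\{(0,0)\}$, which we view as a cycle of length $8$.

A flip moves at most one step on this cycle. Indeed, if one of the two triangulations has signature $0$ at a puncture, then they share a loop at the other puncture, and their signatures agree there. If neither has a zero, they share an arc at each puncture, and both signatures agree. Hence every closed walk in $\mathbb{E}(B)$ has a {\em winding number}. It is zero for closed walks of length at most $5$.

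Some closed walk has winding number $\pm1$. To see this, take a path $\gamma$ of flips of ordinary ideal triangulations from signature $(0,1)$ to signature $(1,0)$. Its signatures are nonnegative. Let $s$ and $s'$ reverse all tags at the first and at the second puncture. They fix the beginning and the end of $\gamma$, respectively. So $\gamma$, the reverse of $s'\gamma$, $ss'\gamma$, and the reverse of $s\gamma$ form a closed walk that goes once around the cycle. Joining it to the initial seed, we obtain a period. We shall prove Theorem~\ref{thm:irred} for this period.

\begin{Lemma}\label{lem:retract}
Let $\tilde B$ be a skew-symmetric integer matrix with finite index set $J_0\supset I$ whose restriction to $I$ is $B$. There is a map $r$ from the vertices of $\mathbb{E}(\tilde B)$ to those of $\mathbb{E}(B)$ that sends adjacent vertices to equal or adjacent ones. It sends the seed reached by a sequence in $I$ to the seed of $B$ reached by the same sequence.
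\end{Lemma}

\begin{proof}
We use two known facts. The $g$-vector cones of the seeds form a simplicial fan, whose rays correspond to the cluster variables \cite{GHKK18}. The coordinate projection $\R^{J_0}\to\R^I$ maps the cone of each seed of $\tilde B$ into the cone of a seed of $B$. The latter is the enough $g$-pairs property of Cao and Li \cite{CL20}, based on Muller's theorem \cite{Muller16}.

The image of a cone is full-dimensional, so that seed of $B$ is unique. This defines $r$. Adjacent cones share a facet, whose image has dimension at least $5$. Hence the corresponding triangulations share at least five arcs, and they are equal or related by a flip. For a sequence in $I$, the projection maps the cone of $\tilde B$ onto the corresponding cone of $B$.
\end{proof}

Through $r$, closed walks in $\mathbb{E}(\tilde B)$ also have winding numbers. These again vanish in length at most $5$.

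\subsection{Lifting of relations}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
Let $J\supset I$ be a countably infinite set. A {\em state} is a map $a\colon J\to\Lambda'\setminus\{0\}$, together with an ordering of each fiber as an infinite stack with a top element. Its matrix is $B(a)=(-\omega(a(j),a(j')))_{j,j'\in J}$.

A letter $\psi(\alpha)^\ve$ acts on a state as follows. Let $k$ be the top of the stack over $\ve\alpha$. Move all stacks by the bijection
\begin{gather*}
\beta\longmapsto\beta+\ve[-\omega(\alpha,\beta)]_+\alpha,
\end{gather*}
which fixes $\pm\alpha$. Then move $k$ to the top of the stack over $-\ve\alpha$. This is the rule \eqref{eq:crec}, so $B(a)$ is mutated at $k$. The inverse letter undoes the move and uses the same index $k$. Thus an initial state and a word, read from left to right, produce a mutation sequence.

We examine the relations. In each case, let $k$ and $k'$ be the tops of the stacks over $\alpha$ and $\beta$.

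$(i)$ Let $\omega(\alpha,\beta)=0$ and $\beta\ne\pm\alpha$. The commutator produces the square $(k,k',k,k')$ and restores the state.

$(ii)$ Let $\beta=-\alpha$. The words $\psi(\alpha)\psi(-\alpha)$ and $\psi(-\alpha)\psi(\alpha)$ produce $(k,k)$ and $(k',k')$. Both move the stacks by $\gamma\mapsto\gamma-\omega(\alpha,\gamma)\alpha$, so they lead to the same state.

$(iii)$ Let $\omega(\alpha,\beta)=1$. The relator $\psi(\alpha)\psi(\beta)\psi(\alpha)^{-1}\psi(\alpha+\beta)^{-1}\psi(\beta)^{-1}$ produces the pentagon $(k,k',k,k',k)$. Indeed, $k$ and $k'$ stay on top of their stacks, and $(a(k),a(k'))$ runs through
\begin{gather*}
(\alpha,\beta),\quad(-\alpha,\beta),\quad(-\alpha,-\beta),\quad(\alpha,-\alpha-\beta),\quad(-\beta,\alpha+\beta),\quad(\beta,\alpha).
\end{gather*}
This sequence returns every seed to itself up to the transposition of $k$ and $k'$. Every other $a(j)$ changes by a combination of $\alpha$ and $\beta$, while its pairings with $\alpha$ and $\beta$ return to their initial values. So $a(j)$ returns as well. The state is therefore restored up to the same transposition as the seed.

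Now choose an initial state $a$ in which each $i\in I$ is the top of the stack over $e_i$. Apply the word of our period. By \eqref{eq:crec} and induction, at time $t$ each $i\in I$ is the top of the stack over $c_i(t)$. These stacks are distinct, because the $c_i(t)$ are linearly independent. Hence the word produces exactly the given period.

Suppose that the word is trivial in $\Gamma(\Lambda')$. Then it can be reduced to the empty word by finitely many insertions and deletions of relators and of pairs of inverse letters. Let $J_0\supset I$ be a finite set containing all indices produced from $a$ by the words in this reduction. Each of these words gives a walk in the exchange graph of $B(a)|_{J_0}$. By $(i)$--$(iii)$, each step inserts or deletes closed walks of length at most $5$ and leaves the rest of the walk unchanged. So the walk of the period has winding number $0$. By Lemma~\ref{lem:retract} its winding number is $\pm1$, a contradiction.
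\end{proof}

\end{document}
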